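\documentclass[12pt]{article}

\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\PD}{P_{\mathrm{DG}}}
\newcommand{\PR}{P_{\mathrm{RG}}}
\newcommand{\rhoD}{\rho(\PD)}
\newcommand{\rhoR}{\rho(\PR)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Convergence Rate Formula\\
for Two-Component Gibbs Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Gibbs sampler can visit its components in a fixed order or choose
them at random. For two components, Qin and Jones found an exact
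formula linking the $L^2$ convergence rates of these two schemes. We
give a short proof of their formula in its full generality, starting
from the definition of the rate. Both rates are written as suprema over
the same set of pairs of functions. For a fixed pair, the formula is
the expression for the larger eigenvalue of a $2 \times 2$ matrix. The
argument needs no marginal chains, approximate eigenvalues, or
structure theory for pairs of projections, and it has no case
distinctions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gibbs samplers are Markov chain Monte Carlo algorithms that explore a
joint distribution by drawing from its conditionals. Those with two
components are of particular interest because they underlie data
augmentation \citep{tanner1987}. This note concerns the way in which
their convergence rate depends on the scanning rule.

Write $\Pi$ for the target distribution on a product space
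$\X \times \Y$, and $\Pi_{X|Y}$ and $\Pi_{Y|X}$ for its two
conditionals. The deterministic-scan Gibbs (DG) sampler uses both
conditionals in every iteration.

\begin{algorithm}[H]
\caption{One DG iteration from the state $(x,y)$}
\label{alg:DG}
\begin{algorithmic}[1]
\State Generate $y' \sim \Pi_{Y|X}(\cdot|x)$, and then
$x' \sim \Pi_{X|Y}(\cdot|y')$.
\State Move to $(x',y')$.
\end{algorithmic}
\end{algorithm}

The random-scan Gibbs (RG) sampler uses only one, chosen according to a
selection probability $r \in (0,1)$.

\begin{algorithm}[H]
\caption{One RG iteration from the state $(x,y)$}
\label{alg:RG}
\begin{algorithmic}[1]
\State With probability $r$, generate $x' \sim \Pi_{X|Y}(\cdot|y)$ and
move to $(x',y)$.
\State Otherwise, generate $y' \sim \Pi_{Y|X}(\cdot|x)$ and move to
$(x,y')$.
\end{algorithmic}
\end{algorithm}

For any number of components, the two scanning rules either both have a
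spectral gap or both lack one \citep{chlebicka2025}, and there are
inequalities comparing them \citep{gaitonde2024,kwon2026}. For two
components there is an identity. \citet[Theorem~4.1]{qin2022} proved
that the $L^2$ convergence rates $\rhoD$ and $\rhoR$ of
Algorithms~\ref{alg:DG} and~\ref{alg:RG} satisfy
\begin{equation}
\label{eq:main}
\rhoR = \frac{1 + \sqrt{1 - 4r(1-r)[1-\rhoD]}}{2} .
\end{equation}
They deduced that the deterministic scan is at least as fast, whatever
the value of~$r$, even when computing time is counted. The bivariate
Gaussian case was known earlier \citep{levine2008}.

We know of two proofs of~\eqref{eq:main}. The original one relates
$\rhoD$ to the maximal correlation of the components by way of the
marginal chains and theorems of \citet{liu1994} and
\citet{roberts1997}. It then restricts the RG operator to the functions
of the form $g(x) + h(y)$, shows that these form a closed subspace, and
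obtains an upper and a lower bound on $\rhoR$ from two arguments with
approximate eigenvectors. Maximal correlations $0$ and $1$ are treated
separately. Later, \citet{qin2024} recovered the result within a
general framework, which also handles asymptotic variances. That
framework rests on the canonical form of a pair of projections
\citep{halmos1969} and a diagonalization of their mixtures
\citep{nishio1985}.

The proof given here consists of one short lemma, which serves both
samplers, and an interchange of suprema. Let $g(X)$ and $h(Y)$ have
mean zero and variance one under~$\Pi$, and let $\gamma$ be their
correlation. With $\lambda_{\max}$ denoting the largest eigenvalue, we
show that
\[
\rhoD = \sup_{g,h} \gamma^2
\qquad \text{and} \qquad
\rhoR = \sup_{g,h} \, \lambda_{\max}
\begin{pmatrix}
r & \gamma \sqrt{r(1-r)} \\
\gamma \sqrt{r(1-r)} & 1-r
\end{pmatrix} .
\]
The quadratic formula then gives~\eqref{eq:main}.

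The ideas involved have precedents. Gibbs updates were studied as
orthogonal projections by \citet{amit1991} and \citet{diaconis2010},
and the expression for $\rhoD$ is essentially Theorem~3.2 of
\citet{liu1994}. The norm of an unweighted sum of two projections was
found by \citet{duncan1976}; see also \citet{vidav1977}. Qin and Jones
point out that this gives another route to the case $r = 1/2$. For
general weights, an inequality of \citet{kittaneh2002} for sums of
positive operators, proved with $2 \times 2$ operator matrices,
contains the upper bound on the norm of the RG operator. Closest to our
treatment of $\rhoR$ is an argument of \citet{miyadera2007}, who bound
the quadratic form of a sum of projections by the largest eigenvalue of
the Gram matrix of unit vectors taken from their ranges. Our
contribution is to carry out this reduction with weights, as a chain of
equalities, and to connect it directly to the definition of the two
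rates. None of the results just cited is used in the proof.

Section~\ref{sec:preliminaries} defines the convergence rate and proves
the lemma. Section~\ref{sec:basic} writes the samplers in terms of
projections. The theorem is stated and proved in
Section~\ref{sec:quantitative}, and Section~\ref{sec:final} closes with
some comments.

\section{Markov Chain Preliminaries}
\label{sec:preliminaries}

We rely on two textbook facts about real Hilbert spaces. Let $G$ be a
nonzero closed subspace, and let $S(G)$ be its unit sphere. First, if
$E$ is the orthogonal projection onto~$G$, then, for every vector~$f$,
\begin{equation}
\label{eq:cs}
\ip{Ef}{f} = \|Ef\|^2 = \sup_{g \in S(G)} \ip{f}{g}^2 .
\end{equation}
Since $\ip{f}{g} = \ip{Ef}{g}$ for $g \in G$, this is the
Cauchy--Schwarz inequality with its equality case. Second, if a bounded
operator $T$ on~$G$ is non-negative definite, meaning self-adjoint with
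$\ip{Tg}{g} \geq 0$ for all~$g$, then its norm is
$\sup_{g \in S(G)} \ip{Tg}{g}$ \citep[see, e.g.,][\S 14]{helmberg1969}.

Now let $P$ be a Markov transition kernel with invariant
distribution~$\omega$. We write $\mu f = \int f \, \df \mu$,
$(Pf)(z) = \int f(z') P(z, \df z')$, and $\mu P^n$ for the law of the
chain after $n$ steps from the initial law~$\mu$. The real functions
$f \in L^2(\omega)$ with $\omega f = 0$ form a Hilbert space
$L_0^2(\omega)$ under $\ip{f}{g} = \int fg \, \df \omega$. We suppose
that this space is nonzero and denote its unit sphere by~$S$. By
invariance and Jensen's inequality, $P$ maps $L_0^2(\omega)$ into
itself, and $\|Pf\| \leq \|f\|$.

Let $L_*^2(\omega)$ consist of the probability measures with a density
in $L^2(\omega)$. Call $t \in [0,1]$ \emph{admissible} if every
$\mu \in L_*^2(\omega)$ has a constant $C_\mu < \infty$ for which
\[
\|\mu P^n - \omega\| := \sup_{f \in S} |\mu P^n f - \omega f|
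< C_\mu t^n , \qquad n \geq 1 .
\]
As in \citet{qin2022}, the $L^2$ convergence rate $\rho(P)$ is the
infimum of the admissible numbers.

The next lemma is a variant of Theorem~2.1 of \citet{roberts1997},
which concerns reversible chains. By asking for self-adjointness only
on a subspace, it covers the non-reversible DG sampler as well.

\begin{lemma}
\label{lem:rate}
Suppose that $P$ maps $L_0^2(\omega)$ into a nonzero closed subspace
$G \subseteq L_0^2(\omega)$, and that the restriction of $P$ to~$G$ is
non-negative definite. Then
\[
\rho(P) = \sup_{g \in S(G)} \ip{Pg}{g} .
\]
\end{lemma}

\begin{proof}
Let $\lambda \in [0,1]$ be the supremum, which is the norm of $P$
on~$G$. Take any positive $t \in [\lambda, 1]$. For $f \in S$ we have
$Pf \in G$, so $\|P^n f\| \leq t^{n-1}$. Thus, for
$\mu \in L_*^2(\omega)$,
\[
|\mu P^n f - \omega f| = |\ip{\df \mu / \df \omega}{P^n f}|
\leq \|\df \mu / \df \omega\| \, t^{n-1} .
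\]
Hence $t$ is admissible, and $\rho(P) \leq \lambda$.

Conversely, let $t$ be admissible and let $g \in S(G)$. Since
$\ip{P^{2n} g}{g} = \|P^n g\|^2 \geq \ip{P^n g}{g}^2$, induction gives
$\ip{P^n g}{g} \geq \ip{Pg}{g}^n$ for $n = 1, 2, 4, 8, \dots$. The
positive and negative parts of~$g$ have the same integral $c > 0$, so
$g^+/c$ and $g^-/c$ are the densities of some
$\mu, \nu \in L_*^2(\omega)$. For the same values of~$n$,
\[
\ip{Pg}{g}^n \leq \ip{P^n g}{g} = c \, (\mu P^n g - \nu P^n g)
\leq c \, (C_\mu + C_\nu) \, t^n .
\]
Taking $n$th roots and letting $n \to \infty$ gives
$\ip{Pg}{g} \leq t$. Therefore $\lambda \leq \rho(P)$.
\end{proof}

\section{Basic Properties of the Two Samplers}
\label{sec:basic}

From here on, $\X$ and $\Y$ are arbitrary measurable spaces, and
$\omega = \Pi$ is a probability measure on their product with
conditional distributions $\Pi_{X|Y}$ and $\Pi_{Y|X}$. Our only
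hypothesis is equivalent to Assumption~3.1 of \citet{qin2022}.

\begin{assumption}
\label{as:1}
Each of the two marginals of $\Pi$ gives some measurable set a
probability strictly between $0$ and~$1$.
\end{assumption}

Let $H_X$ and $H_Y$ be the closed subspaces of $L_0^2(\Pi)$ formed by
the functions of $x$ alone and of $y$ alone, respectively. By
Assumption~\ref{as:1}, each contains a nonzero centered indicator
function. The orthogonal projections onto $H_X$ and $H_Y$ are the
conditional expectations
\[
(E_X f)(x,y) = \int_{\Y} f(x,y') \, \Pi_{Y|X}(\df y'|x) , \qquad
(E_Y f)(x,y) = \int_{\X} f(x',y) \, \Pi_{X|Y}(\df x'|y) .
\]
A draw from either conditional preserves~$\Pi$, so $\Pi$ is invariant
for the kernels $\PD$ and $\PR$ of Algorithms~\ref{alg:DG}
and~\ref{alg:RG}. Averaging $f$ over one iteration of each algorithm
shows that, as operators on $L_0^2(\Pi)$,
\[
\PD = E_X E_Y \qquad \text{and} \qquad \PR = r E_Y + (1-r) E_X .
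\]

\section{The Relationship between $\rhoD$ and $\rhoR$}
\label{sec:quantitative}

\subsection{Main result}

\begin{theorem}[Qin and Jones]
\label{thm:main}
Under Assumption~\ref{as:1}, for every $r \in (0,1)$,
\[
\rhoR = \frac{1 + \sqrt{1 - 4r(1-r)[1-\rhoD]}}{2} .
\]
\end{theorem}

The assumption cannot be omitted, as the following example shows.

\begin{example}
Let $\Pi$ be uniform on $\{0,1\} \times \{0\}$. On $L_0^2(\Pi)$, we
have $E_Y = 0$, while $E_X$ is the identity. Hence $\rhoD = 0$ and
$\rhoR = 1-r$. The formula would give $\rhoR = \max\{r, 1-r\}$, which
is wrong for $r > 1/2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $s = 1-r$. In all suprema below, $f$ ranges over~$S$, $g$ over
$S(H_X)$, $h$ over $S(H_Y)$, and $(a,b)$ over the unit circle
in~$\mathbb{R}^2$.

The operator $\PD = E_X E_Y$ takes values in $H_X$. It is non-negative
definite there, because $\ip{\PD u}{v} = \ip{E_Y u}{v}$ for
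$u, v \in H_X$. Lemma~\ref{lem:rate} with $G = H_X$, followed
by~\eqref{eq:cs}, gives
\begin{equation}
\label{eq:DG}
\rhoD = \sup_g \, \ip{E_Y g}{g} = \sup_{g,h} \, \ip{g}{h}^2 .
\end{equation}

The operator $\PR = r E_Y + s E_X$ is non-negative definite on all of
$L_0^2(\Pi)$. Since suprema may be taken in any order,
\begin{align*}
\rhoR
&= \sup_f \, \big\{ r \ip{E_Y f}{f} + s \ip{E_X f}{f} \big\}
&& \text{by Lemma~\ref{lem:rate}} \\
&= \sup_{g,h} \, \sup_f \,
   \big\{ r \ip{f}{h}^2 + s \ip{f}{g}^2 \big\}
&& \text{by \eqref{eq:cs}} \\
&= \sup_{g,h} \, \sup_{(a,b)} \, \sup_f \,
   \ip{f}{\, a \sqrt{r} \, h + b \sqrt{s} \, g}^2
&& \text{by Cauchy--Schwarz in } \mathbb{R}^2 \\
&= \sup_{g,h} \, \sup_{(a,b)} \,
   \| a \sqrt{r} \, h + b \sqrt{s} \, g \|^2
&& \text{by Cauchy--Schwarz in } L_0^2(\Pi) .
\end{align*}
For fixed $g$ and~$h$, the last squared norm is the quadratic form in
$(a,b)$ with matrix
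\[
\begin{pmatrix}
r & \sqrt{rs} \, \ip{g}{h} \\
\sqrt{rs} \, \ip{g}{h} & s
\end{pmatrix} .
\]
Its maximum on the unit circle is the larger eigenvalue of this matrix.
The trace is~$1$ and the determinant is $rs \, [1 - \ip{g}{h}^2]$, so
\[
\rhoR = \sup_{g,h} \,
\frac{1 + \sqrt{1 - 4rs \, [1 - \ip{g}{h}^2]}}{2} .
\]
The fraction is a continuous increasing function of
$\ip{g}{h}^2 \in [0,1]$, and by~\eqref{eq:DG} the supremum of
$\ip{g}{h}^2$ is $\rhoD$. This proves the theorem. \qed

\section{Final Remarks}
\label{sec:final}

The argument is short because $g$ and $h$ are fixed before any
eigenvalue is sought. The only eigenvalue problem is then
two-dimensional. It does not matter whether the supremum
in~\eqref{eq:DG} is attained, whether $H_X + H_Y$ is closed, or whether
$H_X \cap H_Y$ is trivial. In particular, independent components and
samplers without a spectral gap need no separate treatment.

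The chain of equalities for $\rhoR$ applies equally to $d$ components
with selection probabilities $r_1, \dots, r_d$. It expresses the
random-scan rate as the supremum of the largest eigenvalue of the
matrix $(\sqrt{r_i r_j} \, \ip{g_i}{g_j})_{i,j}$, where $g_i$ ranges
over the elements of $S$ that do not depend on the $i$th component. For
equal weights, this is equivalent to a formula of \citet{badea2011};
see \citet[Proposition~2.3]{chlebicka2025}. Two steps are special to
$d = 2$. Only then does the matrix involve a single correlation, and
for $d > 2$ the deterministic-scan operator need not be self-adjoint on
a subspace containing its range.

\begin{thebibliography}{99}

\bibitem[Amit(1991)]{amit1991}
Amit, Y. (1991). On rates of convergence of stochastic relaxation for
Gaussian and non-Gaussian distributions. \emph{Journal of Multivariate
Analysis}, 38:82--99.

\bibitem[Badea et~al.(2011)]{badea2011}
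Badea, C., Grivaux, S., and M\"uller, V. (2011). The rate of
convergence in the method of alternating projections. \emph{Algebra i
Analiz}, 23(3):1--30.

\bibitem[Chlebicka et~al.(2025)]{chlebicka2025}
Chlebicka, I., {\L}atuszy\'nski, K., and Miasojedow, B. (2025).
Solidarity of Gibbs samplers: the spectral gap. \emph{Annals of Applied
Probability}, 35:142--157.

\bibitem[Diaconis et~al.(2010)]{diaconis2010}
Diaconis, P., Khare, K., and Saloff-Coste, L. (2010). Stochastic
alternating projections. \emph{Illinois Journal of Mathematics},
54:963--979.

\bibitem[Duncan and Taylor(1976)]{duncan1976}
Duncan, J. and Taylor, P.~J. (1976). Norm inequalities for
$C^*$-algebras. \emph{Proceedings of the Royal Society of Edinburgh,
Section A}, 75:119--129.

\bibitem[Gaitonde and Mossel(2024)]{gaitonde2024}
Gaitonde, J. and Mossel, E. (2024). Comparison theorems for the mixing
times of systematic and random scan dynamics. arXiv:2410.11136.

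\bibitem[Halmos(1969)]{halmos1969}
Halmos, P.~R. (1969). Two subspaces. \emph{Transactions of the American
Mathematical Society}, 144:381--389.

\bibitem[Helmberg(1969)]{helmberg1969}
Helmberg, G. (1969). \emph{Introduction to Spectral Theory in Hilbert
Space}. North-Holland.

\bibitem[Kittaneh(2002)]{kittaneh2002}
Kittaneh, F. (2002). Norm inequalities for sums of positive operators.
\emph{Journal of Operator Theory}, 48:95--103.

\bibitem[Kwon(2026)]{kwon2026}
Kwon, Y. (2026). Cost comparisons for random and deterministic scans in
component-wise Markov chains. arXiv:2610.01121.

\bibitem[Levine and Casella(2008)]{levine2008}
Levine, R.~A. and Casella, G. (2008). Comment: On random scan Gibbs
samplers. \emph{Statistical Science}, 23:192--195.

\bibitem[Liu et~al.(1994)]{liu1994}
Liu, J.~S., Wong, W.~H., and Kong, A. (1994). Covariance structure of
the Gibbs sampler with applications to the comparisons of estimators
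and augmentation schemes. \emph{Biometrika}, 81:27--40.

\bibitem[Miyadera and Imai(2007)]{miyadera2007}
Miyadera, T. and Imai, H. (2007). Generalized Landau--Pollak
uncertainty relation. \emph{Physical Review A}, 76:062108.
arXiv:0707.4450.

\bibitem[Nishio(1985)]{nishio1985}
Nishio, K. (1985). The structure of a real linear combination of two
projections. \emph{Linear Algebra and its Applications}, 66:169--176.

\bibitem[Qin(2024)]{qin2024}
Qin, Q. (2024). Analysis of two-component Gibbs samplers using the
theory of two projections. \emph{Annals of Applied Probability},
34:4310--4341. arXiv:2201.12500.

\bibitem[Qin and Jones(2022)]{qin2022}
Qin, Q. and Jones, G.~L. (2022). Convergence rates of two-component
MCMC samplers. \emph{Bernoulli}, 28:859--885. arXiv:2006.14801.

\bibitem[Roberts and Rosenthal(1997)]{roberts1997}
Roberts, G.~O. and Rosenthal, J.~S. (1997). Geometric ergodicity and
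hybrid Markov chains. \emph{Electronic Communications in Probability},
2:13--25.

\bibitem[Tanner and Wong(1987)]{tanner1987}
Tanner, M.~A. and Wong, W.~H. (1987). The calculation of posterior
distributions by data augmentation. \emph{Journal of the American
Statistical Association}, 82:528--540.

\bibitem[Vidav(1977)]{vidav1977}
Vidav, I. (1977). The norm of the sum of two projections.
\emph{Proceedings of the American Mathematical Society}, 65:297--298.

\end{thebibliography}

\end{document}
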